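\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ac}{\alpha_c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Stochastic quantization of the $\exp(\Phi)_2$-quantum field model on the torus at and beyond the critical charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stochastic quantization equation of the $\exp(\Phi)_2$-model on the two-dimensional torus for all charges $\alpha\ge\sqrt{8\pi}$, the range left open by the existing theory. Under the Wick renormalization alone, the regularized equations converge to the linear one. After a further multiplicative renormalization, they converge in probability to a nontrivial process which does not depend on $\alpha$. We identify this process with the pathwise unique solution of the equation whose drift is the critical Gaussian multiplicative chaos.
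\end{abstract}

\section{Introduction}
\subsection{Background}

The $\exp(\Phi)_2$-model of Albeverio and H\o egh-Krohn \cite{AH74} is obtained by weighting the massive Gaussian free field on $\Lambda=(\RR/2\pi\mathbb Z)^2$ with $\exp(-\int_\Lambda\exp^\diamond(\alpha\phi)dx)$. Here $\exp^\diamond$ is the Wick exponential and $\alpha$ is the charge. Its stochastic quantization equation is
\begin{equation}\label{sqe}
\partial_t\Phi_t=\frac12(\triangle-1)\Phi_t-\frac\alpha2\exp^\diamond(\alpha\Phi_t)+\dot W_t ,
\end{equation}
with a space-time white noise $\dot W$.

Albeverio and R\"ockner \cite{AR91} solved \eqref{sqe} weakly for $\alpha^2<4\pi$, and Garban \cite{Gar20} gave strong solutions of its massless version for smaller charges. Hoshino, Kawabi and Kusuoka \cite{HKK21} proved convergence of the regularized equations to a global strong solution for $\alpha^2<4\pi$; see also Oh, Robert and Wang \cite{ORW21}. In \cite{HKK23} they extended this to $\alpha^2<8\pi$. Recently Chevyrev and Hofstetter \cite{CH26} treated superpositions of charges of both signs, again for $\alpha^2<8\pi$. To our knowledge, no dynamics has been constructed for $\alpha^2\ge8\pi$.

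The strong solutions above come from the Da Prato--Debussche argument \cite{DPD03}, with the Wick exponential of the Ornstein--Uhlenbeck (OU) process as input. The value $8\pi$ is the critical point of this Gaussian multiplicative chaos. At $\alpha^2=8\pi$ the renormalized chaos exists, but its total mass has infinite mean \cite{DRSV14}, so the moment estimates on the input are lost. For $\alpha^2>8\pi$ it does not converge in probability at all. It converges in law to a purely atomic measure which is not a function of the field \cite{MRV16,BH25}.

In the present paper we show that the dynamics nevertheless converges in probability for every $\alpha^2\ge8\pi$. The limit is \emph{frozen}: above the critical charge it coincides with the critical dynamics driven by the same noise.

We do not solve a shifted equation. We first regularize the nonlinearity so that the invariant measure is explicit, and pass to the limit by stationarity and a uniqueness theorem. We then compare this process with the solution of the equation with regularized noise. At the critical charge an energy estimate shows that the difference vanishes. Above it, the estimate shows only that the effective drift is absolutely continuous with respect to the critical chaos. A zero-one law then forces the density to be constant.

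Several ingredients come from earlier work. The convergence of the chaos at a fixed time is quoted from Lacoin \cite{Lac24} and from Bertacco and Hairer \cite{BH25}. The rooted measure is that of \cite{DRSV14}, and the finiteness of the potential in Proposition \ref{prop:diffuse} is due to Rhodes and Vargas \cite{RV15} in a slightly different setting. That the drift is better integrable under the interacting measure was exploited in \cite{HKK23}. Contraction in $L^1$ for exponential drifts is central to \cite{CH26}, and the norm \eqref{star} is borrowed from the theory of equations with measure data \cite{BGO96}. Finally, Ambrosio, Savar\'e and Zambotti \cite{ASZ09} proved that diffusions with log-concave invariant measures converge in law when these measures converge. Theorem \ref{main3} below is a statement of this kind, with convergence in probability and an equation for the limit.

\subsection{Settings and main theorems}

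Let $H^s$ be the Sobolev spaces on $\Lambda$, with $\|u\|_{H^1}^2=\la(1-\triangle)u,u\ra$, and put $E=H^{-1}$. Let $\mu_0$ be the centered Gaussian measure on $E$ with covariance $(1-\triangle)^{-1}$. We write $A=\frac12(\triangle-1)$ and $S_t=e^{tA}$. Let $(W_t)_{t\in\RR}$ be a two-sided cylindrical Brownian motion on $L^2(\Lambda)$, and let $\mathcal F_t$ be generated by its increments up to time $t$. The OU process started from $\phi$ and the stationary one are
\[
X_t(\phi)=S_t\phi+\int_0^tS_{t-s}dW_s,\qquad X_t=\int_{-\infty}^tS_{t-s}dW_s .
\]
Fix an even nonnegative $\rho\in C^\infty(\RR^2)$, supported in the unit ball, with integral one. Let $P_N$ be the convolution with $4^N\rho(2^N\cdot)$, and set
\[
C_N=\int (P_N\phi(0))^2\mu_0(d\phi),\qquad \exp_N^\diamond(\alpha\phi)=\exp\Big(\alpha P_N\phi-\frac{\alpha^2}2C_N\Big).
\]
By the symmetry $(\alpha,\Phi,W)\mapsto(-\alpha,-\Phi,-W)$ it suffices to consider
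\[
\alpha\ge\ac:=\sqrt{8\pi}.
\]
The \emph{critical chaos} is the finite measure $M(\phi)=\lim_N\sqrt N\exp_N^\diamond(\ac\phi)dx$, where the limit is in $\mu_0$-probability (see Section \ref{sec:chaos}). We define the probability measure $\mu$ and the constants $\kappa_N$ by
\[
\mu(d\phi)\propto e^{-M(\phi)(\Lambda)}\mu_0(d\phi),\qquad
\kappa_N=\begin{cases}\sqrt N,&\alpha=\ac,\\ b\,N^{3\alpha/(2\ac)}\,2^{N(\alpha-\ac)^2/(4\pi)},&\alpha>\ac.\end{cases}
\]
The constant $b=b(\alpha,\rho)>0$ is fixed in Corollary \ref{cor:static}. Initial values are taken from
\[
\mathcal A=\Big\{\phi\in E;\ \sum_{j\ge1}\big\|(|S_{2^{-j}}\phi|-\theta j)_+\big\|_{L^2}<\infty\text{ for all }\theta>0\Big\}.
\]
We have $L^\infty\subset\mathcal A\subset\bigcap_{\varepsilon>0}H^{-\varepsilon}$, and $\mu_0(\mathcal A)=1$ by \eqref{gauss} below.

\begin{thm}\label{main1}
Let $\alpha\ge\ac$. There are constants $a_N$ with $0<\inf a_N\le\sup a_N<\infty$, and $a_N=1$ if $\alpha=\ac$, such that the following holds for all $\phi\in\mathcal A$ and $\varepsilon,T>0$. The solution of
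\begin{equation}\label{sqe1}
\partial_t\Phi^N_t=A\Phi^N_t-\frac\alpha2a_N\kappa_N\exp\Big(\alpha\Phi^N_t-\frac{\alpha^2}2C_N\Big)+P_N\dot W_t,\qquad\Phi_0^N=P_N\phi,
\end{equation}
converges in probability in $C([0,T];H^{-\varepsilon})$ to a process $\Phi(\phi)$ which depends neither on $\alpha$ nor on $\rho$. If $a_N\kappa_N$ is replaced by $1$, the solution converges in the same sense to $X(\phi)$.
\end{thm}

The second result identifies the limit. In Section \ref{sec:unique} we fix a Borel set $E_0\subset E$ with $\mu_0(E_0)=1$. A path $\Phi\in C([0,\infty);E)$ is called a \emph{solution} of
\begin{equation}\label{crit}
\partial_t\Phi_t=A\Phi_t-\frac{\ac}2M(\Phi_t)+\dot W_t,\qquad\Phi_0=\phi,
\end{equation}
if $\Phi_t\in E_0$ for a.e.\ $t$, the function $t\mapsto M(\Phi_t)(\Lambda)$ is locally integrable, and $\Phi_t=X_t(\phi)-\frac{\ac}2\int_0^tS_{t-s}M(\Phi_s)ds$ for all $t$.

\begin{thm}\label{main2}
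For each $\phi$ and each realization of the noise, \eqref{crit} has at most one solution. For $\mu_0$-a.e.\ $\phi$, the process $\Phi(\phi)$ is almost surely a solution. The measure $\mu$ is invariant for it.
\end{thm}

The third result concerns the other standard approximation. Put
\[
m_N(\phi)=\kappa_N\exp_N^\diamond(\alpha\phi),\qquad V_N=\int_\Lambda m_N\,dx,\qquad\mu_N\propto e^{-V_N}\mu_0 .
\]
Let $(\Psi^N_t)_{t\in\RR}$ be the stationary solution, with marginal law $\mu_N$, of
\begin{equation}\label{sqe2}
\partial_t\Psi^N_t=A\Psi^N_t-\frac\alpha2P_Nm_N(\Psi^N_t)+\dot W_t .
\end{equation}

\begin{thm}\label{main3}
Let $\alpha\ge\ac$ and $\varepsilon,T>0$. Then $\Psi^N$ converges in probability in $C([-T,T];H^{-\varepsilon})$ to an adapted stationary process $\Psi$ which has marginal law $\mu$ and solves \eqref{crit} with $\phi=\Psi_0$.
\end{thm}

\begin{rem}\rm
Equation \eqref{sqe1} with $a_N\kappa_N=1$ is the equation of \cite[Theorem 1.1]{HKK21} and \cite[Theorem 1.1]{HKK23}. Theorem \ref{main1} thus shows that the range $\alpha^2<8\pi$ in \cite{HKK23} is optimal for the Wick renormalization. Together with that paper, it gives a nontrivial limit for every charge, with effective charge $\min\{\alpha,\ac\}$.
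\end{rem}

\begin{rem}\rm
For $\alpha>\ac$ the bounded factor $a_N$ is defined implicitly, and we do not prove that it converges. No such factor is needed in Theorem \ref{main3}. Unlike \cite{HKK21,HKK23}, we obtain convergence in probability rather than almost surely, and we treat mollifiers rather than general Fourier multipliers.
\end{rem}

The paper is organized as follows. Section \ref{sec:chaos} contains the results at a fixed time. In Section \ref{sec:unique} we prove uniqueness for \eqref{crit}, and in Section \ref{sec:stat} we prove Theorem \ref{main3}. Section \ref{sec:proof} completes the proofs of Theorems \ref{main1} and \ref{main2}.

We write $u\lesssim v$ if $u\le Cv$ with $C$ independent of $N$ and of the other running parameters. We put $F(\phi)=\frac{\ac}2M(\phi)$. For a finite signed measure $m$ on $\Lambda$, let
\begin{equation}\label{star}
\|m\|_*=\sup\{\la m,u\ra;\ u\in C(\Lambda)\cap H^1,\ \|u\|_\infty\le1,\ \|u\|_{H^1}\le1\}.
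\end{equation}
Then $\|m\|_{H^{-2}}\lesssim\|m\|_*\le\min\{|m|(\Lambda),\|m\|_{H^{-1}}\}$, and $S_t$ is a contraction for $\|\cdot\|_*$.

\section{Critical and supercritical Wick exponentials}\label{sec:chaos}
\subsection{Convergence of the chaos}

We first decompose the free field into scales. Let $G$ be the Green function of $1-\triangle$ on $\Lambda$. Fix a smooth, radial, nonnegative and positive definite $\zeta$, supported in the unit ball, with $\zeta(0)=1$. For $\eta\in(0,1)$ put
\[
\bar K(x)=\int_0^\infty(1-e^{-\eta s})\zeta(e^sx)ds,\qquad K_0=2\pi G-\bar K .
\]
The measure $p(du)=(2\pi)^{-1}u\hat\zeta(u)du$ on $(0,\infty)$ has mass one, and the Fourier multiplier of $K_0$ at $k\ne0$ is
\[
\frac{2\pi}{|k|^2}\Big(\int\min\{1,(u/|k|)^\eta\}\,p(du)-\frac1{1+|k|^2}\Big)=O(|k|^{-2-\eta}).
\]
For small $\eta$ the integral is at least $|k|^{-\eta}/2$, and the multiplier at $0$ is positive. We fix such an $\eta$, so that $K_0$ is positive definite and H\"older continuous.

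Let $Q_t(x)=\zeta(e^{t'}x)$, where $t'\ge t$ solves $t'-(1-e^{-\eta t'})/\eta=t$. Let $(\xi_t(x))$ be the continuous centered Gaussian field on $[0,\infty)\times\Lambda$ with covariance $K_0(x-y)+\int_0^{s\wedge t}Q_u(x-y)du$. We realize it on the canonical space, with law $\mathbf P$ and filtration $(\mathcal G_t)$, and write $\sigma_t=K_0(0)+t$ for its variance. The limit $\phi=\lim_t\xi_t/\sqrt{2\pi}$ exists a.s.\ in $E$ and has law $\mu_0$. On each ball of radius one this is the setting of \cite{Lac24}, so the following holds.

\begin{thm}[{\cite[Theorems 1.3 and 1.7, Proposition 2.4, Corollary 2.5]{Lac24}}]\label{thm:Lac}
Almost surely $\sup_{t,x}(\xi_t(x)-2t)<\infty$, the measures $e^{2\xi_t-2\sigma_t}dx$ tend to zero, and $(2\sigma_t-\xi_t)e^{2\xi_t-2\sigma_t}dx$ converges weakly to a nonzero finite nonnegative measure $\nu$ without atoms. For every $\rho$, the measures $\sqrt N\exp_N^\diamond(\ac\phi)dx$ converge weakly in probability to $\sqrt{2/(\pi\log2)}\,\nu$.
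\end{thm}

Fix once and for all a mollifier and a subsequence along which the last convergence is almost sure. Let $E_1$ be the set of $\phi\in E$ for which this subsequence converges, let $M(\phi)$ be the limit, and put $M=0$ outside $E_1$. The set $E_1$ is invariant under translations and under addition of continuous functions, and
\begin{equation}\label{weyl}
M(\phi+h)=e^{\ac h}M(\phi),\qquad\phi\in E,\ h\in C(\Lambda).
\end{equation}

On a square of side less than $2\pi$, the function $2\pi G(x-y)+\log|x-y|$ is constant on the diagonal and locally in $H^s$ for $s<3$. Hence \cite[Theorem A]{BH25}, with $d=2$ and $\gamma=\alpha/\sqrt{2\pi}$, reads as follows.

\begin{thm}[\cite{BH25}]\label{thm:BH}
Let $\alpha>\ac$ and let $O$ be such an open square. Under $\mu_0$, the measures $b^{-1}m_Ndx$ on $O$ converge vaguely in law, jointly with $\phi$, to a random measure $\mathcal P$. There is $c=c(\alpha,\rho)>0$ such that for all nonnegative $\chi\in C_c(O)$,
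\[
\EE\big[e^{-\la\mathcal P,\chi\ra}\,\big|\,\phi\big]=\exp\big(-c\la M(\phi),\chi^{\ac/\alpha}\ra\big).
\]
\end{thm}

Put $\Pi_N=d\mu_N/d\mu_0$ and $\Pi=d\mu/d\mu_0$.

\begin{cor}\label{cor:static}
Let $\alpha\ge\ac$, and take $b=c^{-\alpha/\ac}$ if $\alpha>\ac$. Then $\{V_N\}$ is tight under $\mu_0$ and $\Pi_N\lesssim e^{-V_N}$. For smooth $\chi$, put $f_N=\frac\alpha2\la P_Nm_N,\chi\ra$ and $f=\la F,\chi\ra$. Then $\Pi_N\to\Pi$ and $f_N\Pi_N\to f\Pi$ weakly in $L^2(\mu_0)$.
\end{cor}

\begin{proof}
We claim that $V_N$ converges in law and that $e^{-V_N}\to e^{-M(\Lambda)}$ weakly in $L^2(\mu_0)$. For $\alpha=\ac$ this follows from Theorem \ref{thm:Lac}. Let $\alpha>\ac$. The complement in $\Lambda$ of a square of side $2\pi-\delta$ is covered by four rectangles of size $\pi\times\delta$, each of which can be translated into a fixed square $O$. By translation invariance $M$ charges no given line, so the $\mathcal P$-mass of these rectangles tends to zero in probability as $\delta\to0$. Hence Theorem \ref{thm:BH} extends to $\chi=1$ on $\Lambda$, which proves the claim.

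In particular $\int e^{-V_N}d\mu_0$ has a positive limit, and the assertions on $\Pi_N$ follow. The derivative of $V_N$ in the direction $\chi$ is $2f_N$. For a smooth cylinder function $U$, Gaussian integration by parts gives
\[
2\int Uf_Ne^{-V_N}d\mu_0=\int\big(\partial_\chi U-\la\phi,(1-\triangle)\chi\ra U\big)e^{-V_N}d\mu_0 .
\]
By \eqref{weyl} the same identity holds for $(f,M(\Lambda))$. Since $|f_N|e^{-V_N}\lesssim1$, the last assertion follows.
\end{proof}

\subsection{Rooted measure}

For $q>0$ put $R_t(x)=q+2t-\xi_t(x)$, $\Omega_q=\{\inf_{t,x}R_t(x)>0\}$, and
\[
Z_t(x)=R_t(x)\,\one_{\{R_s(x)>0\text{ for all }s\le t\}}\,e^{2\xi_t(x)-2\sigma_t}.
\]
For each $x$ this is a nonnegative martingale. By Theorem \ref{thm:Lac}, $\mathbf P(\Omega_q)\to1$ as $q\to\infty$, and $Z_tdx\to\nu$ a.s.\ on $\Omega_q$.

The \emph{rooted measure} $\Theta(d\omega,dx)$ is the finite measure which equals $Z_t(x)\mathbf P(d\omega)dx$ on $\mathcal G_t\otimes\mathcal B(\Lambda)$ for each $t$. It has the following standard description (cf.\ \cite[Appendix B]{DRSV14}). The point $x$ is uniform. Given $x$, the process $R_\cdot(x)$ is a three-dimensional Bessel process with a random starting point, by Girsanov's theorem and Doob's transform. Under $\mathbf P$ the field
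\[
\xi^\perp_t=\xi_t-\xi_0-\int_0^tQ_s(x-\cdot)\,d\xi_s(x)
\]
has independent increments in $t$ and is independent of $\xi_\cdot(x)$. Since $Z_t(x)$ is a function of $\xi_\cdot(x)$, both properties persist under $\Theta$. Applying Fatou's lemma to nonnegative $\mathcal G_L\otimes\mathcal B(\Lambda)$-measurable functions which are continuous in $x$, for all $L$, we obtain
\begin{equation}\label{dom}
\one_{\Omega_q}\nu(dx)\mathbf P(d\omega)\le\Theta(d\omega,dx).
\end{equation}

\begin{prop}\label{prop:diffuse}
For $\mu_0$-a.e.\ $\phi$, we have $\|S_tM(\phi)-M(\phi)\|_*\to0$ as $t\downarrow0$.
\end{prop}

\begin{proof}
For $k\ge2$ let $B_k=\{(x,y);\ e^{-k}<|x-y|<e^{2-k},\ R_k(x)>k^{1/8}\}$, an open set. If $|x-y|>e^{-k}$, the increments of $\xi(x)$ and $\xi(y)$ after time $k$ are independent, so $Z_t(x)Z_t(y)$ is a martingale for $t\ge k$. By Fatou's lemma,
\[
\mathbf E\big[\one_{\Omega_q}\nu^{\otimes2}(B_k)\big]\le\mathbf E\iint_{B_k}Z_k(x)Z_k(y)\,dxdy .
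\]
We have $Z_k(y)\lesssim e^{2k-R_k(y)}=e^{2k-R_k(x)}e^{\xi_k(y)-\xi_k(x)}$. Therefore, on $B_k$,
\[
Z_k(x)Z_k(y)\lesssim e^{2k-k^{1/8}/2}\,e^{\xi_k(x)+\xi_k(y)-2\sigma_k}.
\]
The last factor has mean at most one, and $|B_k|\lesssim e^{-2k}$. Hence $\sum_kk\,\nu^{\otimes2}(B_k)<\infty$ a.s.\ on $\Omega_q$.

On the other hand, $\Theta(R_k(x)\le k^{1/8})\lesssim k^{-9/8}$ is summable. By \eqref{dom}, a.s.\ on $\Omega_q$, $\nu$-a.e.\ $x$ satisfies $R_k(x)>k^{1/8}$ for all large $k$. As $\nu$ has no atoms and $q$ is arbitrary, $G*M$ is finite $M$-a.e., almost surely. The measure $M'=\one_{\{G*M\le K\}}M$ belongs to $H^{-1}$, and
\[
\|S_tM-M\|_*\le\|S_tM'-M'\|_{H^{-1}}+2(M-M')(\Lambda).
\]
Let $t\to0$ and then $K\to\infty$.
\end{proof}

The next rigidity statement is the key to the supercritical case.

\begin{prop}\label{prop:rigid}
Let $\Gamma(\phi,\chi)\in[0,\infty]$ be a Borel function of $\phi\in E$ and of nonnegative $\chi\in C(\Lambda)$, invariant under simultaneous translations of $\phi$ and $\chi$. Assume that
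\begin{equation}\label{local}
\Gamma(\phi+h,\chi)\le\exp\Big(\alpha\max_{\supp\chi}|h|\Big)\Gamma(\phi,\chi)\qquad\text{for all $\phi$, $\chi$ and $h\in C(\Lambda)$}.
\end{equation}
Assume also that for $\mu_0$-a.e.\ $\phi$ there is a finite measure $g(\phi)\ll M(\phi)$ with $\Gamma(\phi,\cdot)=\la g(\phi),\cdot\ra$. Then $g=cM$ $\mu_0$-a.e., for a constant $c$.
\end{prop}

\begin{proof}
Let $\chi_{x,j}(y)=(1-2^j|y-x|)_+$. Define
\[
f(\phi,x)=\limsup_{j\to\infty}\frac{\Gamma(\phi,\chi_{x,j})}{\la M(\phi),\chi_{x,j}\ra}
\]
if $x\in\supp M(\phi)$, and $f(\phi,x)=0$ otherwise. By Besicovitch's differentiation theorem, $g(\phi)=f(\phi,\cdot)M(\phi)$ for a.e.\ $\phi$. By \eqref{weyl} and \eqref{local}, for every $\phi$ and $x$,
\begin{equation}\label{inv}
f(\phi+h,x)=f(\phi,x)\qquad\text{if $h\in C(\Lambda)$ and $h(x)=0$}.
\end{equation}

Regard $f$ as a function of $(\omega,x)$, equal to zero when $\lim_t\xi_t$ does not exist. Fix $x$ and $L$. By \eqref{inv}, in the decomposition $\sqrt{2\pi}\phi=\xi_L+\lim_t(\xi_t-\xi_L)$ we may replace $\xi_L$ by the constant $\xi_L(x)$ without changing $f$. Thus $f$ is measurable with respect to $\mathcal T_L\vee\mathcal T_L'$, where
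\[
\mathcal T_L=\sigma(R_t(x);\,t\ge L),\qquad\mathcal T'_L=\sigma(\xi^\perp_t-\xi^\perp_L;\,t\ge L).
\]
Under $\Theta(\cdot\,|x)$, the field $\bigcap_L\mathcal T_L$ is trivial, since three-dimensional Brownian motion has a trivial tail for any initial law. The field $\bigcap_L\mathcal T_L'$ is trivial by Kolmogorov's law. For bounded functions $U$ of $R(x)$ and $U'$ of $\xi^\perp$, independence gives
\[
\Theta[UU'\,|\,\mathcal T_L\vee\mathcal T_L']=\Theta[U\,|\,\mathcal T_L]\,\Theta[U'\,|\,\mathcal T'_L]\longrightarrow\Theta[UU'],
\]
all expectations being taken given $x$. Hence $\bigcap_L(\mathcal T_L\vee\mathcal T_L')$ is trivial, and $f$ is $\Theta(\cdot\,|x)$-a.s.\ constant. The constant does not depend on $x$, by translation invariance. By \eqref{dom}, $g=c_qM$ a.s.\ on $\Omega_q$. Since $\Omega_q$ increases to a set of full measure and $M\ne0$, the claim follows.
\end{proof}

\subsection{Estimates for the regularized measures}

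By Corollary \ref{cor:static}, $\mu_N\lesssim\mu_0$ and all moments of $V_N$ under $\mu_N$ are bounded in $N$.

\begin{lem}\label{lem:L2}
The sequence $\beta_N=4^{-N}\int\|m_N\|_{L^2}^2d\mu_N$ is bounded. If $\alpha=\ac$, it tends to zero.
\end{lem}

\begin{proof}
Let $B_x$ be the ball with center $x$ and radius $2^{-N}$, and put
\[
\omega_N=\sup_x\int_{B_x}m_N\le V_N,\qquad\ell_x(\phi)=\alpha P_N\phi(x)-\frac\alpha{|B_x|}\int_{B_x}P_N\phi .
\]
Jensen's inequality gives $4^{-N}m_N(x)\le\omega_Ne^{\ell_x}$. By the Cauchy--Schwarz inequality,
\[
\beta_N^2\lesssim\Big(\int\omega_N^2V_Ne^{-V_N}d\mu_0\Big)\Big(\int_\Lambda\int e^{2\ell_x}m_N(x)e^{-V_N}d\mu_0\,dx\Big).
\]
Since $|\nabla P_N^2G|\lesssim2^N$, the covariance of $\ell_x$ with $P_N\phi(y)$ is bounded uniformly in $x,y,N$, and so is the variance of $\ell_x$. By the Cameron--Martin formula, the weight $e^{2\ell_x}$ therefore shifts $P_N\phi$ by a uniformly bounded function. So the second factor is at most $C\int V_Ne^{-V_N/C}d\mu_0\lesssim1$. The integrand of the first factor is bounded. If $\alpha=\ac$, then $\omega_N\to0$ in probability, because $M$ has no atoms.
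\end{proof}

The following compactness criterion is in the spirit of \cite{DMN92}.

\begin{lem}\label{lem:cpt}
Let $U_N:E\to\RR$ be Borel, with $|U_N(\phi+h)-U_N(\phi)|\lesssim\|h\|_{L^2}$ for all $\phi\in E$ and $h\in L^2$, and $\int|U_N|d\mu_N\lesssim1$. Then $\{U_N\}$ is relatively compact in $L^2(\mu_0)$.
\end{lem}

\begin{proof}
The Gaussian Poincar\'e inequality bounds the variance of $U_N$ under $\mu_0$. As $\mu_N\lesssim\mu_0$, its mean is bounded too. Let $U_{N,L}$ be its conditional expectation under $\mu_0$ given the Fourier modes $|k|\le L$. The Poincar\'e inequality in the remaining modes gives $\|U_N-U_{N,L}\|_{L^2(\mu_0)}\lesssim L^{-1}$. For fixed $L$, the $U_{N,L}$ are uniformly Lipschitz functions of finitely many variables, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Pathwise uniqueness of the critical equation}\label{sec:unique}

We first note that if $(\Xi_t)$ is a stationary continuous process in $E$ whose marginal law is absolutely continuous with respect to $\mu_0$, then
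\begin{equation}\label{cont}
\|M(\Xi_t)-M(\Xi_0)\|_*\to0\quad\text{in probability as }t\downarrow0 .
\end{equation}
Indeed, by Proposition \ref{prop:diffuse} it suffices to prove this for the Borel maps $S_\delta M:E\to L^2$, and for these it follows from Lusin's theorem.

\begin{lem}\label{lem:E0}
There are $t_i\downarrow0$, finite nonnegative measures $\nu_i$, and a Borel set $E_0$ with $\mu_0(E_0)=1$, such that
\[
\epsilon_i(\phi):=\big\|S_{t_i}M(\phi)-e^{\ac S_{t_i}\phi}\nu_i\big\|_*\to0\qquad\text{for all }\phi\in E_0 .
\]
\end{lem}

\begin{proof}
By \eqref{weyl}, $M(X_t)=e^{\ac S_tX_0}M(X_t-S_tX_0)$. By \eqref{cont} and Proposition \ref{prop:diffuse}, $\|S_{t_i}M(X_0)-M(X_{t_i})\|_*\to0$ a.s.\ along some sequence $t_i\downarrow0$. The sequence $(M(X_{t_i}-S_{t_i}X_0))_i$ is independent of $X_0$. By Fubini's theorem, almost any realization of it serves as $(\nu_i)$.
\end{proof}

\begin{prop}\label{prop:unique}
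Let $\Phi,\Phi'$ be solutions of \eqref{crit} for the same noise, and let $z=\Phi-\Phi'$. If $z_0\in L^1$, then for all $t\ge0$,
\[
\|z_t\|_{L^1}+\frac12\int_0^t\|z_s\|_{L^1}ds\le\|z_0\|_{L^1}.
\]
\end{prop}

\begin{proof}
The mild form shows that $z\in C([0,\infty);L^1)$. Fix $\delta>0$, and let $\tau(x)=\tanh(x/\delta)$ and $J(x)=\int_0^x\tau$. Put $z^i=S_{t_i}z$ and $u=\tau(z^i)$. Since $0\le\tau'\le1/\delta$, for a.e.\ $t$ we have
\[
\frac d{dt}\int_\Lambda J(z^i)+\frac12\int_\Lambda z^i\tau(z^i)\le-\frac\delta2\|\nabla u\|_{L^2}^2-\frac{\ac}2\big\la S_{t_i}M(\Phi)-S_{t_i}M(\Phi'),u\big\ra .
\]
Denote the right-hand side by $I_i(t)$. The function $e^{\ac S_{t_i}\Phi}-e^{\ac S_{t_i}\Phi'}$ has the sign of $u$. Hence, with $\epsilon=\epsilon_i(\Phi_t)+\epsilon_i(\Phi'_t)$,
\[
I_i(t)\le-\frac\delta2\|\nabla u\|_{L^2}^2+\frac{\ac}2\epsilon\,(2\pi+\|\nabla u\|_{L^2})\le C_\delta(\epsilon+\epsilon^2).
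\]
The last bound tends to zero for a.e.\ $t$. Also $I_i(t)\le(F(\Phi_t)+F(\Phi'_t))(\Lambda)$, which is locally integrable. We integrate in time, let $i\to\infty$ using dominated convergence for $(I_i)_+$, and then let $\delta\to0$.
\end{proof}

This proves the first assertion of Theorem \ref{main2}.

\section{Stationary solution}\label{sec:stat}

For fixed $N$, equation \eqref{sqe2} is a gradient system with a smooth convex potential. It has a unique global solution $\Psi^N(\phi)$ for each $\phi\in E$, this solution is Markov, and $\mu_N$ is invariant (see \cite[Section 4]{HKK21}, where the size of $\alpha$ plays no role for fixed $N$). By monotonicity,
\begin{equation}\label{L2contr}
\|\Psi^N_t(\phi+h)-\Psi^N_t(\phi)\|_{L^2}\le e^{-t/2}\|h\|_{L^2}.
\end{equation}
Starting from $X_{-n}$ at time $-n$ and letting $n\to\infty$, we obtain the adapted solution $\Psi^N$, which is jointly stationary with $X$ and has marginal law $\mu_N$. We write
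\[
\bar D_t=\frac\alpha2m_N(\Psi^N_t),\qquad\bar y^N_t=X_t-\Psi^N_t=\int_{-\infty}^tS_{t-s}P_N\bar D_s\,ds .
\]
All moments of $\|\bar D_t\|_{L^1}$ are bounded in $N$. For $s\in\{0,\frac12\}$ we have $\|S_tm\|_{H^s}\lesssim t^{-(1+s)/2}e^{-t/4}\|m\|_{L^1}$. H\"older's inequality in time therefore gives, for $p<\infty$ and $r\le1$,
\begin{equation}\label{apriori}
\EE\sup_{|t|\le T}\|\bar y^N_t\|_{H^{1/2}}^p\lesssim_{p,T}1,\qquad\EE\sup_{0\le t\le r}\Big\|\int_0^tS_{t-s}\bar D_sds\Big\|_{L^2}\lesssim r^{1/2}.
\end{equation}
Moreover, $\partial_t\bar y^N$ is bounded in $L^2(\Omega\times[-T,T];H^{-2})$. Hence $\{\bar y^N\}$ is tight in $C(\RR;L^2)$.

The next lemma allows us to replace the drift by its weak limit under a time integral.

\begin{lem}\label{lem:BG}
Let $f_N,f$ be as in Corollary \ref{cor:static}, and let $\tilde f$ be bounded and Lipschitz on $E$. Then
\[
\limsup_{N\to\infty}\EE\Big|\int_0^t(f_N-\tilde f)(\Psi^N_s)ds\Big|^2\lesssim t^2\|f-\tilde f\|_{L^2(\mu)}\big(1+\|\tilde f\|_{L^2(\mu)}\big).
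\]
\end{lem}

\begin{proof}
Put $u_N=f_N-\tilde f$ and $U_{N,s}(\phi)=\EE\int_0^su_N(\Psi^N_v(\phi))dv$. By stationarity and the Markov property, the expectation in the statement equals
\[
2\int_0^t\int u_NU_{N,s}\,d\mu_N\,ds .
\]
Also $\|U_{N,s}\|_{L^2(\mu_N)}\le s\|u_N\|_{L^2(\mu_N)}$ and $\limsup_N\|u_N\|_{L^2(\mu_N)}\lesssim1+\|\tilde f\|_{L^2(\mu)}$. By \eqref{sqe2},
\[
\int_0^sf_N(\Psi^N_v(\phi))dv=\la\phi-\Psi^N_s(\phi)+W_s-W_0,\chi\ra+\int_0^s\la\Psi^N_v(\phi),A\chi\ra dv .
\]
Thus \eqref{L2contr} shows that, for fixed $s$, Lemma \ref{lem:cpt} applies to $U_{N,s}$. Suppose that $U_{N,s}\to U$ in $L^2(\mu_0)$ along a subsequence. By Corollary \ref{cor:static},
\[
\int u_NU_{N,s}d\mu_N\to\int(f-\tilde f)U\,d\mu,\qquad\|U\|_{L^2(\mu)}=\lim\|U_{N,s}\|_{L^2(\mu_N)}.
\]
The Cauchy--Schwarz inequality and Fatou's lemma in $s$ complete the proof.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{main3}]
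Let $(X,y)$ be a limit in law of $(X,\bar y^N)$ along a subsequence. Then $X-y$ is stationary with marginal law $\mu$. For smooth $\chi$, the quantity
\[
\la y_t-y_0,\chi\ra-\int_0^t\la y_s,A\chi\ra ds-\int_0^t\tilde f(X_s-y_s)ds
\]
is a continuous function of $(X,y)$. Its second moment is therefore at most the bound in Lemma \ref{lem:BG}. Letting $\tilde f\to f$ in $L^2(\mu)$, we obtain $\partial_ty=Ay+F(X-y)$. Since $\mu(E_0)=1$ and $\int M(\Lambda)d\mu<\infty$, the process $X-y$ is a.s.\ a solution of \eqref{crit}.

Now let $(X,y,y')$ be a limit in law of $(X,\bar y^N,\bar y^{N'})$ along two subsequences. The process $\|y_t-y'_t\|_{L^1}$ is stationary and integrable. Taking expectations in Proposition \ref{prop:unique} gives $y=y'$. By the Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK96}, $\bar y^N$ converges in probability to some $\bar y$. With \eqref{apriori} we get
\begin{equation}\label{ybar}
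\EE\sup_{|t|\le T}\|\bar y^N_t-\bar y_t\|_{L^2}^2\to0 ,
\end{equation}
and $\Psi=X-\bar y$ has the required properties.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{sec:proof}
\subsection{Comparison of the two approximations}

For a continuous $m\ge0$ on $[0,\infty)\times\Lambda$, let $y[m]\ge0$ be the solution of
\[
\partial_ty=Ay+e^{-\alpha y}m,\qquad y_0=0 .
\]
The solution of \eqref{sqe1}, with $a_N$ replaced by $a>0$, is
\[
\Phi^{N,a}(\phi)=P_NX(\phi)-y^{N,a}(\phi),\qquad y^{N,a}(\phi)=y\Big[\frac\alpha2a\,m_N(X(\phi))\Big].
\]

\begin{lem}\label{lem:comp}
{\rm(i)} Let $K\ge0$, and let $k\in C(\Lambda)$ be nonnegative. If $m_t\le e^{\alpha K+\alpha S_tk}m'_t$ for $t\le r$, then $y_t[m]\le e^{\alpha K}y_t[m']+S_tk$ for $t\le r$. In particular, for $h\in L^2$,
\begin{equation}\label{shift}
y^{N,a}_t(\phi+h)\le e^{\alpha K}y_t^{N,a}(\phi)+S_tP_N(h-K)_+ .
\end{equation}
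{\rm(ii)} Two solutions $\Phi,\Phi'$ of the equation in \eqref{sqe1}, with the same noise and continuous initial values, satisfy $|\Phi_t-\Phi'_t|\le S_{t-s}|\Phi_s-\Phi_s'|$ for $s\le t$.
\end{lem}

\begin{proof}
(i) The function $z=e^{\alpha K}y[m']+S_tk$ is at least $y[m']+S_tk$. Hence
\[
(\partial_t-A)z=e^{\alpha K}e^{-\alpha y[m']}m'\ge e^{-\alpha z}m,
\]
and the comparison principle applies. For \eqref{shift}, use $S_tP_Nh\le K+S_tP_N(h-K)_+$.

(ii) The difference solves $\partial_tz=Az-cz$ with a continuous $c\ge0$.
\end{proof}

Start \eqref{sqe1} from $P_NX_{-n}$ at time $-n$. The nonlinear parts increase with $n$, and are dominated by $\frac\alpha2a\int_{-\infty}^tS_{t-s}m_N(X_s)ds$, which has all moments for fixed $N$. In the limit we obtain an adapted solution $\Phi^{N,a}_{\rm st}$, jointly stationary with $\Psi^N$. We put
\[
w^{N,a}=\Phi^{N,a}_{\rm st}-P_N\Psi^N,\qquad\tilde w^{N,a}=\Phi^{N,a}(\Psi_0^N)-P_N\Psi^N .
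\]
Both processes solve
\begin{equation}\label{weq}
\partial_tw=Aw-D+P_N^2\bar D,\qquad D=ae^{\alpha w}\bar D,
\end{equation}
and $\tilde w_0^{N,a}=0$. In either case let $\mathfrak h=(D-\bar D)\log(D/\bar D)\ge0$. Distinguishing whether the ratio of $D$ and $\bar D$ exceeds $K\ge2$, we see that
\begin{equation}\label{ent}
D\le K\bar D+\frac{2\mathfrak h}{\log K},\qquad\bar D\le KD+\frac{2\mathfrak h}{\log K}.
\end{equation}

\begin{lem}\label{lem:energy}
The following bounds hold uniformly in $N$, in $r\le1$, and in $a$ in a compact subset of $(0,\infty)$:
\begin{align}
\EE\Big[\|w_0\|_{H^1}^2+\|\mathfrak h_0\|_{L^1}+\sup_{0\le t\le T}\|w_t\|_{L^2}^2\Big]&\lesssim_T1&&\text{for }w=w^{N,a},\label{en1}\\
\EE\Big[\sup_{0\le t\le r}\|w_t\|_{L^2}^2+\int_0^r\|\mathfrak h_t\|_{L^1}dt\Big]&\lesssim r&&\text{for }w=\tilde w^{N,a}.\label{en2}
\end{align}
If $a=1$, the left-hand side of \eqref{en1} is $\lesssim_T\beta_N$.
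\end{lem}

\begin{proof}
Testing \eqref{weq} with $w$ gives
\[
\frac d{dt}\|w\|_{L^2}^2+\|w\|_{H^1}^2+2\la D-\bar D,w\ra=-2\la(1-P_N^2)\bar D,w\ra .
\]
We have $\|(1-P_N^2)\bar D\|_{H^{-1}}\lesssim2^{-N}\|\bar D\|_{L^2}$. With $v=\log(D/\bar D)$,
\[
2\alpha(D-\bar D)w=2\bar D(e^v-1)(v-\log a)\ge\mathfrak h-C_a\bar D,
\]
where $C_a$ is locally bounded in $a$ and $C_1=0$. Therefore
\[
\frac d{dt}\|w\|_{L^2}^2+\frac12\|w\|_{H^1}^2+\frac1\alpha\|\mathfrak h\|_{L^1}\lesssim4^{-N}\|\bar D\|_{L^2}^2+C_a\|\bar D\|_{L^1}.
\]
The right-hand side is stationary, with mean $\lesssim\beta_N+C_a$. Integration in time and Lemma \ref{lem:L2} give \eqref{en2}. For $w^{N,a}$ the first term has mean zero by stationarity, which bounds the first two terms in \eqref{en1}. Integrating once more bounds the third.
\end{proof}

\subsection{Choice of the constants $a_N$}

\begin{prop}\label{prop:aN}
There are $a_N$ in a compact subset of $(0,\infty)$, with $a_N=1$ if $\alpha=\ac$, such that $w^{N,a_N}\to0$ in probability in $C([0,T];L^p)$ for all $T>0$ and $p\in[1,2)$.
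\end{prop}

\begin{proof}
For $\alpha=\ac$ this follows from Lemmas \ref{lem:L2} and \ref{lem:energy}. Let $\alpha>\ac$.

\smallskip
\emph{Step 1: averaged drifts.} For $r\in(0,1]$ put
\[
d=\frac1ry^{N,a}_r(\Psi^N_0),\qquad\bar d=\frac1r\int_0^rS_{r-s}\bar D_sds,\qquad g^{N,r,a}(\phi)=\frac1r\EE\big[y_r^{N,a}(\phi)\big].
\]
Then $d=\frac1r\int_0^rS_{r-s}D_sds$, with the $D$ of $\tilde w^{N,a}$. Moreover $\tilde w^{N,a}_r=r(P_N^2\bar d-d)$ and $\EE[d\,|\mathcal F_0]=g^{N,r,a}(\Psi^N_0)$. By \eqref{ent} and \eqref{en2}, there is a random function $\mathfrak r\ge0$ such that for all $K\ge2$,
\begin{equation}\label{dd}
d\le K\bar d+\frac{\mathfrak r}{\log K},\qquad\bar d\le Kd+\frac{\mathfrak r}{\log K},\qquad\EE\|\mathfrak r\|_{L^1}\lesssim1 .
\end{equation}

For fixed $r$, $\bar d$ is bounded in $L^2(\PP;H^{1/2})$, and $P_N\bar d=(\bar y^N_r-S_r\bar y^N_0)/r$. By \eqref{ybar}, both $\bar d$ and $P_N^2\bar d$ converge in $L^2(\PP;L^2)$, as $N\to\infty$, to $\bar d^{\,r}=\frac1r\int_0^rS_{r-s}F(\Psi_s)ds$. By \eqref{cont}, Proposition \ref{prop:diffuse} and the moment bounds for $M(\Lambda)$ under $\mu$,
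\begin{equation}\label{dbar}
\lim_{r\to0}\EE\|\bar d^{\,r}-F(\Psi_0)\|_*^2=0 .
\end{equation}
Finally, \eqref{shift} with $K=0$ gives $\|g^{N,r,a}(\phi+h)-g^{N,r,a}(\phi)\|_{L^2}\le\|h\|_{L^2}/r$. Hence
\begin{equation}\label{gg}
\lim_{N\to\infty}\EE\|g^{N,r,a}(\Psi_0^N)-g^{N,r,a}(\Psi_0)\|_{L^2}=0 .
\end{equation}

\emph{Step 2: identification of the effective drift.} Take any subsequence of $N$, and let $r$ run through $\{1,\frac12,\frac13,\dots\}$. Lemma \ref{lem:cpt} applies to each Fourier coefficient of $g^{N,r,1}$. Since $g^{N,r,1}\ge0$, these coefficients are dominated by the zeroth one. So there is a further subsequence $\mathcal N$ along which $g^{N,r,1}\to g^r$ in $L^2(\mu_0;H^{-2})$ for every $r$.

Let $u(\phi,x)=\sum_i\one_{E_i}(\phi)\chi_i(x)$, where $(E_i)$ is a finite Borel partition of $E$ and the $\chi_i$ are smooth with values in $[0,1]$. From \eqref{dd} and \eqref{gg} we get
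\begin{equation}\label{ac}
\EE\la g^r(\Psi_0),u(\Psi_0)\ra\le K\,\EE\la\bar d^{\,r},u(\Psi_0)\ra+\frac C{\log K},
\end{equation}
and the same with $g^r(\Psi_0)$ and $\bar d^{\,r}$ interchanged. Here $C$ does not depend on $r$, $u$, $K$ or the subsequence. Taking $u$ independent of $x$, we see that the masses $g^r(\Lambda)$ are uniformly $\mu$-integrable. By the Dunford--Pettis theorem in $L^1(\mu;H^{-2})$ and Mazur's lemma, there are finite convex combinations
\[
\sum_i\theta_{n,i}\,g^{r_{n,i}},\qquad r_{n,i}\le\frac1n,
\]
converging in $L^1(\mu;H^{-2})$ to a nonnegative measure $g$. By \eqref{dbar}, both forms of \eqref{ac} hold with $g$ and $F$ in place of $g^r$ and $\bar d^{\,r}$. By density they extend to all Borel $u:E\times\Lambda\to[0,1]$. Letting $K\to\infty$ for the indicator of a null set of $F(\phi)(dx)\mu(d\phi)$, we find $g(\phi)\ll M(\phi)$ for a.e.\ $\phi$.

Put $\bar g_n^{N,a}=\sum_i\theta_{n,i}\,g^{N,r_{n,i},a}$. If $N_n\in\mathcal N$ grows fast enough, then $\bar g_n^{N_n,1}\to g$ in $L^1(\mu;H^{-2})$. After discarding some indices $n$, the convergence also holds $\mu$-a.e. Define, for every $\phi\in E$,
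\[
\Gamma(\phi,\chi)=\limsup_{n\to\infty}\la\bar g_n^{N_n,1}(\phi),\chi\ra .
\]
If $h$ is continuous and $K>\max_{\supp\chi}|h|$, the supports of $(h-K)_+$ and $\chi$ are at positive distance. Then $r^{-1}\la S_rP_N(h-K)_+,\chi\ra\to0$ as $r\to0$ and $N\to\infty$. So \eqref{shift} implies \eqref{local}, and Proposition \ref{prop:rigid} yields
\[
g=cF .
\]
The two forms of \eqref{ac}, with $u=1$ and $K$ large, show that $c$ lies in a compact subset of $(0,\infty)$ which does not depend on the subsequence. Hence so does
\[
a=e^{\alpha\ell},\qquad\text{where }\ell=-\frac{\log c}{\ac}.
\]
We denote by $I$ a compact interval in $(0,\infty)$ containing all these values of $a$.

We have $m_N(X_t(\phi+\ell))=a^{e^{-t/2}}m_N(X_t(\phi))$. By Lemma \ref{lem:comp}(i),
\[
e^{-Cr}g^{N,r,1}(\phi+\ell)\le g^{N,r,a}(\phi)\le e^{Cr}g^{N,r,1}(\phi+\ell),\qquad g^{N,r,a}\le\max\{a,1\}\,g^{N,r,1}.
\]
The shift by $\ell$ preserves $\mu$-null sets, and $cF(\phi+\ell)=F(\phi)$ by \eqref{weyl}. The first pair of bounds therefore gives $\bar g_n^{N_n,a}\to F$ in $\mu$-probability, and the last bound gives uniform integrability. Thus, whenever $N_n\in\mathcal N$ grows fast enough,
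\begin{equation}\label{cons}
\bar g_n^{N_n,a}\to F\quad\text{in }L^1(\mu;H^{-2}).
\end{equation}

\emph{Step 3: stability.} For this $a$, write $w=w^{N,a}$ and $\tilde w=\tilde w^{N,a}$. Let $J(x)=\sqrt{1+x^2}-1$ and $\tau=J'$. Lemma \ref{lem:comp}(ii) gives $|w_r-\tilde w_r|\le S_r|w_0|$. By Jensen's inequality and convexity,
\[
\int_\Lambda J(w_r-\tilde w_r)\le e^{-r/2}\int_\Lambda J(w_0),\qquad J(w_r)\le J(w_r-\tilde w_r)+\tau(w_r)\tilde w_r .
\]
Since $w$ is stationary and $1-e^{-r/2}\ge r/3$, it follows that
\[
\frac13\,\EE\int_\Lambda J(w_0)\le\EE\la\tau(w_r),P_N^2\bar d-d\ra .
\]
For $\delta>0$ put $u=S_\delta\tau(w_0)$ and $v=|\tau(w_r)-u|$, and write $F_0=F(\Psi_0)$. As $u$ is $\mathcal F_0$-measurable,
\begin{equation}\label{step}
\frac13\,\EE\int_\Lambda J(w_0)\le\EE\la u,F_0-g^{N,r,a}(\Psi_0)\ra+\mathcal E(N,r,\delta),
\end{equation}
where
\[
\mathcal E=\big|\EE\la\tau(w_r),P_N^2\bar d-F_0\ra\big|+\big|\EE\la u,g^{N,r,a}(\Psi_0)-g^{N,r,a}(\Psi_0^N)\ra\big|+\EE\la v,F_0+d\ra .
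\]
We claim that
\begin{equation}\label{err}
\lim_{\delta\to0}\limsup_{r\to0}\limsup_{N\to\infty}\mathcal E(N,r,\delta)=0 .
\end{equation}
The functions $\tau(w_r)$ and $v$ are bounded by $2$, and are bounded in $L^2(\PP;H^1)$ by \eqref{en1}. So the first two terms of $\mathcal E$ vanish in the limit, by Step 1. By \eqref{weq}, \eqref{ent} and \eqref{en1}, $\EE\|w_r-w_0\|_{L^1}\lesssim\sqrt r$. Hence $\EE\|v\|_{L^2}^2\lesssim\sqrt r+\delta$. For any $t\in(0,1)$,
\[
\EE\la v,F_0\ra\lesssim t^{-1/2}(\sqrt r+\delta)^{1/2}+\big(\EE\|F_0-S_tF_0\|_*^2\big)^{1/2},
\]
so this term vanishes in the limit by Proposition \ref{prop:diffuse}. Finally, by \eqref{dd},
\[
\EE\la v,d\ra\lesssim K\,\EE\la v,F_0\ra+K\big(\EE\|\bar d-F_0\|_*^2\big)^{1/2}+\frac1{\log K}.
\]
As $K$ is arbitrary, \eqref{err} follows.

We now average \eqref{step} over $r=r_{n,i}$ with the weights $\theta_{n,i}$. Since $\|u\|_{H^2}\le C_\delta$,
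\[
\frac13\,\EE\int_\Lambda J(w_0^{N,a})\le C_\delta\|F-\bar g_n^{N,a}\|_{L^1(\mu;H^{-2})}+\sum_i\theta_{n,i}\,\mathcal E(N,r_{n,i},\delta).
\]
Take $N=N_n\in\mathcal N$ growing fast enough, and let $n\to\infty$ and then $\delta\to0$ along a sequence. By \eqref{cons} and \eqref{err}, $\EE\int_\Lambda J(w_0^{N_n,a})\to0$.

\smallskip
\emph{Step 4: conclusion.} We have shown that every subsequence has a further subsequence along which $\inf_{a\in I}\EE\int_\Lambda J(w_0^{N,a})\to0$. So this holds along the full sequence. Choose $a_N\in I$ attaining the infimum up to $1/N$. Then $w=w^{N,a_N}$ satisfies $\EE\|w_t\|_{L^1}\to0$ for each $t$. For $t\in[kr,(k+1)r]$,
\[
\|w_t\|_{L^1}\le\|w_{kr}\|_{L^1}+\int_{kr}^{(k+1)r}\big(\|D_s\|_{L^1}+\|\bar D_s\|_{L^1}\big)ds .
\]
By \eqref{ent}, \eqref{en1} and the Cauchy--Schwarz inequality in time, the maximum of the last integral over $k\le T/r$ has mean $\lesssim_TK\sqrt r+1/\log K$. Letting $N\to\infty$, $r\to0$ and $K\to\infty$ in this order gives convergence in $C([0,T];L^1)$. Interpolation with \eqref{en1} gives it for all $p<2$.
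\end{proof}

\subsection{Initial values}

From now on $y^N=y^{N,a_N}$. For $t\ge s>0$, let $y^{N,s}_t(\phi)$ be defined like $y^N_t(\phi)$, but for the solution started at time $s$ from $P_NX_s(\phi)$. By Lemma \ref{lem:comp}(ii),
\begin{equation}\label{restart}
|y^N_t(\phi)-y^{N,s}_t(\phi)|\le S_{t-s}\,y^N_s(\phi),\qquad t\ge s .
\end{equation}
Under $\mu_0$, the variable $S_{2^{-j}}\phi(x)$ is centered Gaussian with variance $\lesssim j$. Hence, for each $\theta>0$, there is $c_\theta>0$ such that
\begin{equation}\label{gauss}
\int\big\|(|S_{2^{-j}}\phi|-\theta j)_+\big\|_{L^2}\,\mu_0(d\phi)\lesssim_\theta e^{-c_\theta j}.
\end{equation}

\begin{lem}\label{lem:layer}
For $\phi\in\mathcal A$, we have $\lim_{s\to0}\sup_N\EE\sup_{t\le s}\|y^N_t(\phi)\|_{L^2}=0$.
\end{lem}

\begin{proof}
Since $y^N_t(\Psi^N_0)=P_N^2\int_0^tS_{t-v}\bar D_vdv-\tilde w^{N,a_N}_t$, the bounds \eqref{apriori} and \eqref{en2} give
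\[
\EE\sup_{t\le s}\|y^N_t(\Psi_0^N)\|_{L^2}\lesssim s^{1/2}.
\]
Let $s=2^{-j}$ and write $X_s(\phi)=\Psi^N_s+h$, where
\[
h=S_s\phi-S_s\Psi_0^N+\int_0^sS_{s-v}P_N\bar D_vdv .
\]
We apply \eqref{shift} from time $s$ on, with $K=2\theta j$. By stationarity, \eqref{apriori}, \eqref{gauss} and $\mu_N\lesssim\mu_0$,
\[
\EE\sup_{s\le t\le2s}\|y_t^{N,s}(\phi)\|_{L^2}\lesssim_\theta e^{2\alpha\theta j}2^{-j/2}+\big\|(|S_{2^{-j}}\phi|-\theta j)_+\big\|_{L^2}+e^{-c_\theta j}.
\]
For small $\theta$ the right-hand side is summable in $j$. Iterating \eqref{restart}, and using $y^N_t(\phi)\to0$ as $t\to0$ for fixed $N$, we get
\[
\sup_{t\le2^{-i}}\|y^N_t(\phi)\|_{L^2}\le\sum_{j>i}\ \sup_{2^{-j}\le t\le2^{1-j}}\|y_t^{N,2^{-j}}(\phi)\|_{L^2}.
\]
The lemma follows.
\end{proof}

\begin{proof}[\bfseries Proof of Theorems \ref{main1} and \ref{main2}]
Choose $p<2$ with $L^p\subset H^{-\varepsilon}$. At time zero, the solutions $\Phi^{N,a_N}(\Psi_0)$ and $\Phi^{N,a_N}_{\rm st}$ differ by $P_N(\Psi_0-\Psi_0^N)-w_0^{N,a_N}$, which tends to zero in $L^p$ in probability. By Lemma \ref{lem:comp}(ii), Proposition \ref{prop:aN} and \eqref{ybar},
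\[
y^N(\Psi_0)\to X(\Psi_0)-\Psi\quad\text{in probability in }C([0,T];L^p).
\]
The variable $\Psi_0$ is independent of the noise after time zero, and its law $\mu$ is equivalent to $\mu_0$. Therefore $y^N(\phi)$ converges in $\mu_0\otimes\PP$-probability to some $y(\phi)$. By Theorem \ref{main3} and Proposition \ref{prop:unique}, $X(\phi)-y(\phi)$ is $\mu_0\otimes\PP$-a.e.\ the unique solution of \eqref{crit}. In particular, $y$ depends neither on $\alpha$ nor on $\rho$.

Now fix $\phi\in\mathcal A$ and $s>0$. The law of $X_s(\phi)$ is equivalent to $\mu_0$ by the Feldman--H\'ajek theorem, and $X_s(\phi)$ is independent of the noise after time $s$. So $y^{N,s}(\phi)$ converges in probability in $C([s,T];L^p)$, to a limit independent of $\alpha$ and $\rho$. By \eqref{restart} and Lemma \ref{lem:layer}, $y^N(\phi)$ is a Cauchy sequence in probability in $C([0,T];L^p)$, and its limit is again independent of $\alpha$ and $\rho$. Since $P_NX(\phi)\to X(\phi)$ a.s.\ in $C([0,T];H^{-\varepsilon})$, the first assertion of Theorem \ref{main1} follows.

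For $\mu_0$-a.e.\ $\phi$ the limit $\Phi(\phi)$ agrees a.s.\ with $X(\phi)-y(\phi)$, and $\Phi(\Psi_0)=\Psi$ is stationary with marginal law $\mu$. This completes the proof of Theorem \ref{main2}.

It remains to treat the Wick renormalization, that is, $\kappa_N=a_N=1$. The original $V_N$ is tight and the original $\kappa_N$ tends to infinity, so the new $V_N$ tends to zero in $\mu_0$-probability. The proofs of Lemma \ref{lem:L2}, of \eqref{apriori}, and of Lemmas \ref{lem:energy} and \ref{lem:layer} used only that $\int e^{-V_N}d\mu_0$ is bounded below, so these results remain valid. Now $\beta_N$ and all moments of $\|\bar D_0\|_{L^1}$ tend to zero. Hence $\bar y^N\to0$ and $w^{N,1}\to0$ in probability in $C([0,T];L^2)$. The argument above, with $X$ in place of $\Psi$, gives $y^N(\phi)\to0$ for every $\phi\in\mathcal A$.
\end{proof}

\end{document}
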